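\documentclass[11pt,envcountsame,envcountsect]{llncs}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{xspace}
\usepackage{hyperref}

\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\spnewtheorem{goodsit}{Good Situation}{\bfseries}{\itshape}

\newcommand\binstretch{\textsc{Online Bin Stretching}\xspace}
\newcommand\FF{\textsc{First Fit}\xspace}
\newcommand\alg{\textsc{Sieve}\xspace}
\newcommand\gs[1]{GS\ref{gs:#1}}
\newcommand\algobox[1]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}
\begin{document}

\title{A Short Proof of the 11/8 Bound for\\
Online Bin Stretching with Three Bins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \binstretch, items that are known to fit into $m$ unit bins arrive
one at a time and have to be distributed among $m$ bins of a larger
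capacity, called the stretching factor. B\"ohm, Sgall, van Stee and
Vesel\'y proved that the factor $11/8$ can be achieved for three bins.

We give a short, self-contained proof of their theorem, using a simpler
algorithm. The proof rests on one lemma about \FF and on one invariant,
which compares the load of a single bin with the optimum of the items
seen so far.
\end{abstract}

\section{Introduction}

An online bin packing algorithm pays for not knowing the future by
opening extra bins. In \binstretch, a problem due to Azar and
Regev~\cite{AR}, it pays with extra capacity instead. The input is
promised to fit into $m$ bins of capacity $1$, and the algorithm must
pack it online into $m$ bins of capacity $R$. We want the
\emph{stretching factor} $R$ to be small. In the language of scheduling,
this is online makespan minimization on $m$ identical machines when the
optimal makespan is known in advance.

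\smallskip\noindent
{\bf History.}
For two bins the optimal factor is $4/3$~\cite{KKST}. For three bins it
is unknown. Azar and Regev~\cite{AR} achieved $7/5$, and B\"ohm, Sgall,
van Stee and Vesel\'y~\cite{BSSV} improved this to $11/8=1.375$ with
their algorithm \textsc{Evasive}. As far as we know, this is still the
best upper bound, and its only proof is the analysis of
\textsc{Evasive}. Computer searches have raised the lower bound for three
bins to $19/14$~\cite{GBK}, then to $45/33$~\cite{BSSV}, and then to
$112/82\approx1.366$~\cite{BS}.

\smallskip\noindent
{\bf Our contributions.}
We give a new proof of the upper bound $11/8$, for arbitrary real item
sizes. The analysis in~\cite{BSSV} starts from seven \emph{good
situations}, that is, packings that can always be completed. Its main
case is then settled by six lemmas, which draw on a list of eleven
inequalities. Our proof replaces this part by the few lines of
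Section~\ref{sec:standard}.

The saving comes from three sources. First, one lemma
(Lemma~\ref{lem:ff}) describes how \FF can fail, and it replaces the
separate arguments for finishing the packing. Second, we call a bin
\emph{safe} if its load exceeds the optimum of the items seen so far by
at most $3/8$. This one condition covers several arguments about volume
and about the offline packing. Third, we find a new good situation
(Good Situation~\ref{gs:safe}), which is reached early: our algorithm
has to make at most four nontrivial decisions before it is in a good
situation.

We take a good deal from~\cite{BSSV}. The method of good situations is
theirs, and our Good Situations~\ref{gs:sum}--\ref{gs:heavy} are, up to
side conditions, their Good Situations 1, 2, 6 and 4. Our use of \FF and
our Good Situation~\ref{gs:two} grew out of their Good Situation~5 and
their large case. Keeping one bin empty, the threshold in
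Step~(\ref{st:r}) of our algorithm, and the pigeonhole argument on four
items $e,j,r,x$ also originate there. We prove everything that we use.

\smallskip\noindent
{\bf Related work.}
The factor $3/2$ is achievable for every $m$~\cite{BSSV2}, and a
slightly smaller one for large $m$~\cite{BLSSS}.
Lieskovsk\'y~\cite{L} found algorithms for small $m$ by computer search;
for three bins his search gave $65/47>11/8$. Such searches converge to
the optimal factor as the granularity grows~\cite{LCB}. The three lower
bounds on the optimum in Observation~\ref{obs:safe} are standard in
makespan scheduling, see, e.g., Graham~\cite{G}.

\smallskip\noindent
{\bf Definitions and notation.}
We multiply all sizes by $16$ and denote an item and its size by the
same letter. The problem then reads as follows.

\smallskip\noindent
{\bf Input:} A finite sequence of items with sizes in $[0,16]$ that can
be packed into three \emph{offline bins} of capacity $16$.

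\noindent
{\bf Output:} A packing into three bins $A$, $B$, $C$ of capacity $22$,
where each item is placed for good before the next one is revealed.

\smallskip
The \emph{load} of a bin is the total size of its items. We write $a$,
$b$, $c$ for the loads of $A$, $B$, $C$. An item is \emph{large} if its
size exceeds $6$. We use two facts without further comment: the total
size of the input is at most $48$, and every item fits into a bin of
load at most $6$.

\section{Algorithm}

\begin{theorem}[B\"ohm, Sgall, van Stee and Vesel\'y~\cite{BSSV}]
\label{thm:main}
For three bins, \binstretch has a deterministic online algorithm with
stretching factor $22/16=11/8$.
\end{theorem}

The plan is to keep the loads of $B$ and $C$ below $4$ while $A$ grows.
Once $a+b\ge15+c/2$, volume alone guarantees success. Until then, the
danger is that three items arrive, none of which fits into $A$. This
cannot hurt us while $A$ is safe. So we keep $A$ safe until a single
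item carries $a+b$ over the threshold.

\subsection{Good situations}

A packing of a prefix of the input is \emph{good}, or a \emph{good
situation} (GS), if some online algorithm can complete it for every
valid continuation of the input. The names of the bins may be permuted
in all statements of this subsection.

\FF puts each item into the first of $A$, $B$, $C$ into which it fits,
and it \emph{fails} if there is no such bin.

\begin{lemma}\label{lem:ff}
Suppose that \FF is started from loads $a,b,c$ with $b\ge4$ and
$c\le6$. If it fails, then the items presented to it include two items
$y,z$ such that
\[
  \min(y,z)>\max(22-b,\;b-4)\ge9
  \qquad\text{and}\qquad y+z>22-c.
\]
\end{lemma}

\begin{proof}
Let $z$ be the item that fits nowhere, and let $a',b',c'$ be the loads
when it arrives. Each of these loads exceeds $22-z$, and
$a'+b'+c'+z\le48$. Hence any two of them sum to less than $26$.

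If \FF had put an item into $B$, that item would not have fitted into
$A$, giving $a'+b'>22+b\ge26$. So $b'=b$. Since $c'>22-z\ge6\ge c$, \FF
has put some item $y$ into $C$. The item $z$ and all items that it put
into $C$ fitted into neither $B$ nor $A$. They are therefore larger than
$22-b$ and larger than $22-a'>b-4$, and the average of these two bounds
is $9$. A second such item in $C$ would give $b'+c'>(b+y)+9>31$. Thus
$c'=c+y$, and $c+y+z>22$.
\qed
\end{proof}

\begin{goodsit}\label{gs:sum}
A packing with $a+b\ge26$ is good.
\end{goodsit}

\begin{goodsit}\label{gs:window}
A packing with $4\le b\le6$ and $c\le6$ is good.
\end{goodsit}

\begin{goodsit}\label{gs:gap}
A packing with $b\ge4$, $c\le6$ and $a+c\ge b+4$ is good.
\end{goodsit}

\begin{proof}
In \gs{sum}, all remaining items fit into $C$ together. In the other two
situations we run \FF and apply Lemma~\ref{lem:ff}. A failure in
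\gs{window} would give an item $y>22-b\ge16$. A failure in \gs{gap}
would make the total size exceed $a+b+c+2(22-b)\ge48$.
\qed
\end{proof}

Reading \gs{gap} with $B$ and $C$ exchanged gives the following.

\begin{observation}\label{obs:dich}
Let $b,c\le4$, and let the incoming item $x$ satisfy $c+x\ge4$. Then
packing $x$ into $C$ gives a good situation, or else $x>a+b-c-4$.
\end{observation}

To prove that some conditions describe a good situation, it is enough to
pack the incoming item so that they still hold or the packing is known
to be good.

\begin{goodsit}\label{gs:heavy}
A packing with $b,c\le4$ and $a+b\ge15+c/2$ is good.
\end{goodsit}

\begin{proof}
Let $x$ be the incoming item. If $c+x<4$, pack $x$ into $A$ if it fits,
and into $C$ otherwise. In the latter case $a>18$, so in both cases the
conditions still hold. If $c+x\ge4$, we may assume $x>a+b-c-4$ by
Observation~\ref{obs:dich}. Then $a+b+x>2(a+b)-c-4\ge26$, and packing
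$x$ into $B$ gives \gs{sum}.
\qed
\end{proof}

\begin{goodsit}\label{gs:two}
A packing with two large items in $A$, $b\le4$ and $c=0$ is good.
\end{goodsit}

\begin{proof}
By \gs{heavy} we may assume $a+b<15$. Let $x$ be the incoming item. If
$x<4$, pack it into $A$; the conditions still hold.

If $x\ge10$, pack it into $B$ and run \FF. By Lemma~\ref{lem:ff}, a
failure gives items $y,z>9$ with $y+z>22$. If $4\le x<10$, pack $x$ into
$C$ and run \FF in the order $A,C,B$. Now a failure gives items
$y,z>22-x>12$.

In both cases, any two of $x,y,z$ sum to more than $16$, so they lie in
three different offline bins. Two of them have size at least $10$. Hence
both large items of $A$ share an offline bin with the third one, which
has size at least $4$. That bin has load more than $16$, a
contradiction.
\qed
\end{proof}

\subsection{Safe bins}

\begin{definition}
The bin $A$ is \emph{safe} if, in every partition of the items packed so
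far into three sets, some set has total size at least $a-6$.
\end{definition}

A safe bin $A$ stays safe when items are added to $B$ or $C$. Safety is
used only in the analysis; the algorithm never tests it.

\begin{observation}\label{obs:safe}
Each of the following conditions implies that $A$ is safe:
\begin{compactenum}[\rm(i)]
\item some packed item has size at least $a-6$;
\item $a\le9+b/2$;
\item there are four packed items, any two of which sum to at least
$a-6$.
\end{compactenum}
\end{observation}

\begin{proof}
Case (i) is clear. In (ii), some set has size at least
$(a+b)/3\ge a-6$. In (iii), some set contains two of the four items.
\qed
\end{proof}

\begin{lemma}\label{lem:jump}
Let $A$ be safe and $b,c\le4$. If the incoming item $x$ satisfies
$a+b+x\ge15+c/2$, then it can be packed so that a good situation arises.
\end{lemma}

\begin{proof}
If $x$ fits into $A$, packing it there gives \gs{heavy}. Otherwise
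$x>22-a$, and in particular $a>6$. Pack $x$ into $B$ and run \FF in the
order $B,A,C$. By Lemma~\ref{lem:ff}, a failure gives items
$y,z>\max(22-a,\,a-4)$. Any two of $x,y,z$ then sum to more than
$(22-a)+(a-4)=18$, so each offline bin contains one of them. As $A$ was
safe, the items preceding $x$ take up at least $a-6$ in some offline
bin. The load of that bin exceeds $(a-6)+(22-a)=16$, a contradiction.
\qed
\end{proof}

The last good situation is the main target of our algorithm.

\begin{goodsit}\label{gs:safe}
A packing in which $A$ is safe and $b\le4$ is good if
\begin{compactenum}[\rm(i)]
\item $2\le c\le4$ and $a+b\ge9.5+\frac34c$, or
\item $c=0$ and $a+b\ge12$.
\end{compactenum}
\end{goodsit}

\begin{proof}
Let $x$ be the incoming item. If $x\le2$, pack it into $B$. This gives
\gs{window} or preserves the conditions. So let $x>2$.

(i) Since $c+x>4$, we may assume $x>a+b-c-4$ by
Observation~\ref{obs:dich}. Then $a+b+x>2(a+b)-c-4\ge15+c/2$, and
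Lemma~\ref{lem:jump} applies.

(ii) If $x\ge3$, Lemma~\ref{lem:jump} applies. If $2<x<3$, packing $x$
into $C$ gives case (i), because $9.5+\frac34x<12$.
\qed
\end{proof}

\subsection{The algorithm}

The bin $B$ collects every item that it can take while staying below
load $4$. At most four other items need attention. To \emph{finish} by a
good situation or by Lemma~\ref{lem:jump} means to pack the rest of the
input as in the corresponding proof.

\algobox{
{\bf Algorithm} \alg. For each incoming item $i$, use the first rule
that applies:
\begin{compactitem}
\item[\bf W:] If $i$ can bring the load of some bin into $[4,6]$, pack
it there and finish by \gs{window}.
\item[\bf S:] If $b+i<4$, pack $i$ into $B$.
\item[\bf M:] Otherwise $i$ is \emph{major}. The major items are called
$e,j,r,x$ in order of arrival, and they are packed in Steps
(\ref{st:e})--(\ref{st:x}), respectively.
\end{compactitem}
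\smallskip
\begin{compactenum}[(1)]
\item\label{st:e} Pack $e$ into $A$. If $b<e<4$, exchange the names of
$A$ and $B$.
\item\label{st:j} If $j$ does not fit into $A$, finish by
Lemma~\ref{lem:jump}. Otherwise pack $j$ into $A$.\\
Finish by \gs{two} if both $e$ and $j$ are large, and by \gs{safe}(ii)
if exactly one is.
\item\label{st:r} If $r$ is large, finish by Lemma~\ref{lem:jump}.\\
Otherwise, if $a+r\le9+b/2$, pack $r$ into $A$ and finish by
\gs{safe}(ii).\\
Otherwise pack $r$ into $C$.
\item\label{st:x} If $x\ge5$, pack $x$ into $B$ and finish by
\gs{gap}.\\
Otherwise pack $x$ into $A$ and finish by \gs{safe}(i).
\end{compactenum}
}

\subsection{Analysis}

We have to check that whenever \alg finishes, the statement that it
invokes does apply. The input may also end earlier, which does no harm.

The bin $C$ is empty when $e$, $j$ and $r$ arrive. By Rule~W, each of
these three items is thus large or smaller than $4$. It follows that
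$b,c<4$ until the algorithm finishes. In particular, Rule~W does lead to
\gs{window}, as $B$ or $C$ can serve as the second bin of load at most
$6$. By Rules W and S, every major item $i$ satisfies
\begin{equation}\label{eq:major}
  b+i>6, \quad\text{and hence}\quad i>2,
\end{equation}
when it arrives. We distinguish the \emph{large case}, where $e$ or $j$
is large, from the \emph{standard case}, where $e,j<4$.

\subsection{The large case}

If $j$ does not fit into $A$, then $a>6$, so $e$ is large and is the
only item in $A$. Thus $A$ is safe and $a+j>22$, and
Lemma~\ref{lem:jump} applies.

Now suppose that $j$ has been packed into $A$. If both $e$ and $j$ are
large, we are in \gs{two}. If exactly one is large, the rest of $A$ has
size less than $4$, so $A$ is safe by Observation~\ref{obs:safe}(i).
Applying~\eqref{eq:major} to the other one shows that the items of
$A\cup B$ that are not large have total size more than $6$. Hence
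$a+b>12$, and we are in \gs{safe}(ii).

\subsection{The standard case}\label{sec:standard}

Let $p$ be the load of $A$ after Step~(\ref{st:e}). That step ensures
$p\le e$ and $p\le b$, and \eqref{eq:major} gives $p+b>6$. As $b<4$, we
get $p>2$ and $b>3$. Step~(\ref{st:j}) raises the load of $A$ to
$a=p+j>4$, and so $a>6$ by Rule~W. Since $p,j<4$, we have
\begin{equation}\label{eq:state}
  b>3,\qquad 6<a<b+4<8,\qquad e,j>a-4,\qquad e+j\ge a.
\end{equation}
Rule~S preserves these inequalities. They therefore hold when $r$
arrives and, if $r$ goes into $C$, also when $x$ arrives. Below, $a$ and
$b$ are the loads just before the item under discussion is packed.

\smallskip\noindent
{\bf The item $r$.}
Suppose that $r$ is large. Then $a+b+r>6+3+6=15$, and $A$ is safe by
Observation~\ref{obs:safe}(ii) because $a<8$. So Lemma~\ref{lem:jump}
applies.

Now let $r<4$. If $a+r\le9+b/2$, then $A$ is safe after receiving $r$,
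again by Observation~\ref{obs:safe}(ii). Moreover $a+(b+r)>12$ by
\eqref{eq:major} and~\eqref{eq:state}, so we are in \gs{safe}(ii).
Otherwise $r$ goes into $C$, and $a+r>9+b/2$ yields
\begin{equation}\label{eq:r}
  r>9+b/2-(b+4)=5-b/2>3
  \qquad\text{and}\qquad
  a>9+3/2-4=6.5.
\end{equation}

\smallskip\noindent
{\bf The item $x$.}
At this point $c=r\in(3,4)$. If $x\ge5$, then $(b+x)+c>b+8>a+4$. So
packing $x$ into $B$ gives \gs{gap} with $A$ and $B$ exchanged.

If $x<5$, it goes into $A$, whose load becomes $a+x<13$. We claim that
any two of $e,j,r,x$ sum to at least $a+x-6$. For the pairs containing
$x$, this holds because $e,j,r>2>a-6$. By \eqref{eq:state}
and~\eqref{eq:r}, each of the other three pairs sums to more than $a-1$,
and $a-1>a+x-6$. Thus $A$ is safe by Observation~\ref{obs:safe}(iii).
Finally, \eqref{eq:major} and~\eqref{eq:r} give
\[
  (a+x)+b>6.5+6>9.5+\tfrac34c,
\]
so we are in \gs{safe}(i). This completes the proof of
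Theorem~\ref{thm:main}.
\qed

\begin{thebibliography}{10}

\bibitem{AR}
Y.~Azar and O.~Regev.
On-line bin-stretching.
\emph{Theoretical Computer Science}, 268(1):17--41, 2001.

\bibitem{BLSSS}
M.~B\"ohm, M.~Lieskovsk\'y, S.~Schmitt, J.~Sgall, and R.~van Stee.
Improved online load balancing with known makespan.
arXiv:2407.08376, 2024.

\bibitem{BSSV}
M.~B\"ohm, J.~Sgall, R.~van Stee, and P.~Vesel\'y.
Online bin stretching with three bins.
\emph{Journal of Scheduling}, 20(6):601--621, 2017.
We refer to the version at arXiv:1404.5569.

\bibitem{BSSV2}
M.~B\"ohm, J.~Sgall, R.~van Stee, and P.~Vesel\'y.
A two-phase algorithm for bin stretching with stretching factor 1.5.
arXiv:1601.08111, 2016.

\bibitem{BS}
M.~B\"ohm and B.~Simon.
Discovering and certifying lower bounds for the online bin stretching
problem.
\emph{Theoretical Computer Science}, 938:1--15, 2022.
arXiv:2001.01125.

\bibitem{GBK}
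M.~Gabay, N.~Brauner, and V.~Kotov.
Improved lower bounds for the online bin stretching problem.
\emph{4OR}, 15(2):183--199, 2017.

\bibitem{G}
R.~L. Graham.
Bounds on multiprocessing timing anomalies.
\emph{SIAM Journal on Applied Mathematics}, 17(2):416--429, 1969.

\bibitem{KKST}
H.~Kellerer, V.~Kotov, M.~G. Speranza, and Z.~Tuza.
Semi on-line algorithms for the partition problem.
\emph{Operations Research Letters}, 21(5):235--242, 1997.

\bibitem{LCB}
A.~Lhomme, N.~Catusse, and N.~Brauner.
On the convergence of computational methods for the online bin
stretching problem.
arXiv:2506.17271, 2025.

\bibitem{L}
M.~Lieskovsk\'y.
Better algorithms for online bin stretching via computer search.
arXiv:2201.12393, 2022.

\end{thebibliography}

\end{document}
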